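# Convex Regression in High Dimensions Without Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed to estimate an arbitrary bounded convex function on $[0,1]^p$ under the uniform design. For $L_2$ error $\epsilon$ the answer is $\binom{p+\lceil 1/\epsilon\rceil}{p}^{\Theta(1)}$, with absolute constants in the exponent. This is polynomial in the dimension, although no sparsity or smoothness is assumed. For $\log n\le p\le n$ the minimax risk has exact order $\{\log(ep/\log n)/\log n\}^2$, and a linear estimator attains it in polynomial time. The proof rests on a quantitative counterpart of additive faithfulness: interactions of order at most $D$ approximate every bounded convex function to within $O(1/D)$, in every dimension. If the function is also Lipschitz in the maximum norm, screening on its additive components is valid without sparsity, and consistent estimation is possible exactly when $\log p=o(n)$. We also treat a class of unknown dependent designs.

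## 1. Introduction

The minimax risk for a bounded convex regression function on $[0,1]^p$ is of order $n^{-4/(p+4)}$ when $p$ is fixed (Han and Wellner, 2016). This expression stops tending to zero once $p$ is of order $\log n$, which suggests that convex regression in higher dimensions needs further structure. Xu, Chen and Lafferty (2016) supply that structure by assuming that few variables are relevant. They show that convex functions are *additively faithful*: under suitable designs, a variable with no additive component is irrelevant. With a signal strength condition, this yields consistent screening among exponentially many variables.

The constants in the classical rate depend on $p$, however, so that rate does not describe what happens as $p$ grows. In this paper we ask what convexity alone makes possible in high dimensions. We show that all bounded convex functions on the cube can be estimated consistently if and only if $p=n^{o(1)}$, and we find the order of the minimax risk for every $p\ge\log n$. The obstruction at polynomial $p$ comes from functions that are steep near the boundary. When these are excluded, the threshold becomes $\log p=o(n)$, as in a linear model with a single relevant variable. Approximate sparsity is then a consequence of the other assumptions.

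The fixed-dimensional theory is built on the entropy bounds of Bronshtein (1976), Guntuboyina and Sen (2013) and Gao and Wellner (2017). Kur et al. (2024) show that least squares is suboptimal for $p\ge5$, and Kur and Putterman (2022) give a nearly optimal estimator that runs in time $n^{O(p)}$. Several results for growing dimension are negative. Comminges and Dalalyan (2012) show that variable selection under smoothness conditions needs a sample exponential in the number of relevant variables. For the class studied here, Hinrichs, Novak and Woźniakowski (2011) prove that deterministic algorithms need exponentially many function values. Our results show that a random design removes this exponential cost.

Positive results come mainly from learning theory. In Gaussian space, Klivans, O'Donnell and Servedio (2008) learn convex sets from $p^{O(\sqrt p)}$ examples at constant accuracy. Ferreira Pinto et al. (2025) learn convex functions that are Lipschitz in the Euclidean norm from $p^{O(1/\epsilon^2)}$ examples. Friedgut (1998) and Austin (2016) approximate functions of small total influence by functions of few variables, and Biau (2026) estimates monotone functions under an assumed influence budget.

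The closest work is that of Feldman and Vondrák (2015) on maxima of nonnegative linear functions on $\{0,1\}^p$. They bound the squared mixed differences, deduce approximation by polynomials of degree $O(1/\epsilon)$, and prove a $2^{\Omega(1/\epsilon)}$ lower bound for learning. Our Lemma 3.1 extends their inequality to functions that are neither monotone nor Lipschitz. Our Lemma 4.1 adapts the recursive partitioning idea of Kelman et al. (2020). The lower bound uses random maxima of affine functions, in the tradition of Talagrand (1996) and Nazarov (2003).

Section 2 states the results. Section 3 proves the population statements, Section 4 describes the estimators, and Section 5 completes the minimax analysis. The longer proofs are in the supplement.

## 2. Overview of Results

We observe $n$ independent copies of $(X,Y)$, where $Y=f(X)+W$ and $W\sim N(0,1)$ is independent of $X$. Except in Theorem 5, $X$ is uniform on $[0,1]^p$. Write $\|g\|^2=\mathbb E g(X)^2$, and define
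$$
\mathcal C_p=\{f:[0,1]^p\to[0,1]\ \text{convex}\},\qquad
\mathcal L_p=\{f\in\mathcal C_p:\ |f(x)-f(y)|\le\|x-y\|_\infty\}.
$$
The restriction of any $f\in\mathcal C_p$ to $[1/4,3/4]^p$, rescaled to the unit cube and divided by two, belongs to $\mathcal L_p$. The second class therefore covers designs that stay away from the boundary.

For a class $\mathcal F$, let
$$
R(n,\mathcal F)=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|^2,\qquad
n^*(\epsilon,\mathcal F)=\min\{n:R(n,\mathcal F)\le\epsilon^2\}.
$$
The symbols $c,C,\epsilon_0$ denote positive absolute constants, and $c,C$ may change between occurrences. We write $\asymp$ for equality up to such constants, and we take $n\ge3$.

### 2.1. Low-order interactions

Let $f_{\le D}$ be the $L_2$ projection of $f$ onto sums of functions of at most $D$ variables each. Thus $f_{\le1}$ is the additive approximation.

**Theorem 1.** *For all integers $p,D\ge1$ and all $f\in\mathcal C_p$, we have $\|f-f_{\le D}\|\le C/D$.*

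The order $1/D$ is optimal; see Remark 5.1.

### 2.2. The minimax risk

Our main result is the next theorem.

**Theorem 2.** *For all $p\ge1$ and $0<\epsilon\le\epsilon_0$,*
$$
\binom{p+\lceil1/\epsilon\rceil}{p}^{c}\ \le\ n^*(\epsilon,\mathcal C_p)\ \le\ \binom{p+\lceil1/\epsilon\rceil}{p}^{C}. \tag{2.1}
$$
*Consequently,*
$$
R(n,\mathcal C_p)\asymp\left(\frac{\log(ep/\log n)}{\log n}\right)^2\qquad\text{for }\log n\le p\le n, \tag{2.2}
$$
*and $R(n,\mathcal C_{p_n})\to0$ if and only if $\log p_n=o(\log n)$.*

*The upper bounds are attained by a linear estimator computable in time polynomial in $n$ and $p$. The lower bounds hold even for randomized algorithms that choose the design adaptively and observe $f$ without noise.*

### 2.3. Screening without sparsity

Let $f_i(x_i)=\mathbb E[f(X)\mid X_i=x_i]-\mathbb Ef(X)$ be the $i$th additive component.

**Theorem 3.** *Let $f\in\mathcal L_p$ and $0<\tau\le1/2$. At most $\tau^{-2}$ variables satisfy $\|f_i\|\ge\tau$. Every set $S$ containing these variables satisfies*
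$$
\|f-\mathbb E[f\mid X_S]\|\le \frac{C}{\log(1/\tau)}.
$$

Keeping the $s$ largest additive components thus loses at most $C/\log s$, even if $f$ depends on all $p$ variables.

**Theorem 4.** *For $\epsilon\le\epsilon_0$ and $p\ge1/\epsilon$,*
$$
c\,(e^{c/\epsilon}+\log p)\le n^*(\epsilon,\mathcal L_p)\le(1/\epsilon)^{C/\epsilon}\log p .
$$
*The upper bound is attained in time $e^{C/\epsilon^2}np$. Hence $R(n,\mathcal L_{p_n})\to0$ if and only if $\log p_n=o(n)$. For $\log n\le p\le e^{\sqrt n}$,*
$$
\frac{c}{\log^2n}\le R(n,\mathcal L_p)\le C\left(\frac{\log\log n}{\log n}\right)^2 .
$$

### 2.4. Dependent covariates

Put $Z_i=\operatorname{logit}X_i=\log\{X_i/(1-X_i)\}$. Consider designs of the form
$$
Z_i=m_i(Z_1,\dots,Z_{i-1})+\operatorname{logit}V_i ,
$$
under the following assumptions.

- **A1:** The $V_i$ are independent, with densities on $[0,1]$ between $1/b$ and $b$.
- **A2:** Each $m_i$ depends on at most $q$ variables, and $|m_i(0)|\le b$.
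- **A3:** $|m_i(z)-m_i(z')|\le\sum_{j<i}\gamma_{ij}|z_j-z_j'|$, where $\gamma_{ij}\ge0$ and $\sum_j\gamma_{ij}\le\gamma<1$.

These designs include all product distributions with marginal densities bounded above and below. They also include contractive nonlinear autoregressions, in any ordering of the variables.

**Theorem 5.** *There is a polynomial-time estimator, using no information about the design, such that under A1–A3 and for $p\ge\log n$,*
$$
\sup_{f\in\mathcal C_p}\mathbb E\|\hat f-f\|^2\le C(b,q,\gamma)\left(\frac{\log p}{\log n}\right)^2 .
$$

The uniform design satisfies A1–A3. By (2.2), the rate is therefore minimax over these designs when $\log^2n\le p\le n$.

## 3. Faithfulness of Low-Order Interactions

A bounded convex function need not be close to a function of few variables.

**Example 3.1.** Let $f(x)=\max_i(1-px_i)_+$. Since $p\min_iX_i$ is asymptotically exponential, the variance of $f$ stays bounded away from zero. Resampling any $o(p)$ coordinates changes $f$ with probability $o(1)$. So no set of $o(p)$ variables explains a fixed fraction of the variance.

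Boundedness does limit a weighted sum of the slopes. Put $\delta(t)=\min(t,1-t)$, and let $w(x)$ be the subgradient of least norm of $f\in\mathcal C_p$ at an interior point $x$. Moving each $x_i$ by $\delta(x_i)$ in the direction of $w_i(x)$ stays in the cube. Therefore
$$
\sum_i|w_i(x)|\,\delta(x_i)\le1 . \tag{3.1}
$$
We now convert this first-order bound into a second-order one.

### 3.1. Mixed differences

Let $(\mathcal X,\mu)$ be a probability space. Let $\nu(ds,dt)=\mu(ds)K(s,dt)$ be a symmetric $\sigma$-finite measure, carried by a symmetric set of pairs that we call *moves*. Let $\rho\ge0$ be a cost with $\rho(s,s)=0$ and
$$
\int\rho(s,t)K(s,dt)\le\kappa\quad\text{for all }s .
$$

**Definition 3.1.** A function $F:\mathcal X^p\to[0,1]$ is *$A$-certified* if there are measurable weights $\alpha_i(x)\ge0$ with $\sum_i\alpha_i(x)\le A$ such that
$$
F(x)-F(y)\le\sum_i\alpha_i(x)\rho(x_i,y_i)
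$$
whenever $y$ is obtained from $x$ by a move in each of at most two coordinates.

Let $\mathcal E_i(F)$ be the integral of the squared difference of $F$ in coordinate $i$, using $\nu$ in that coordinate and $\mu$ in the others. For $i\ne j$, let $\mathcal E_{ij}(F)$ be the integral of the squared mixed difference in coordinates $i$ and $j$, using $\nu$ in both.

**Lemma 3.1.** *If $F$ is $A$-certified, then $\sum_i\mathcal E_i(F)\le2A\kappa$ and $\sum_{i\ne j}\mathcal E_{ij}(F)\le48A^2\kappa^2$.*

*Proof.* If $x$ and $y$ differ by a move in coordinate $i$, then
$$
(F(x)-F(y))^2\le|F(x)-F(y)|\le\alpha_i(x)\rho(x_i,y_i)+\alpha_i(y)\rho(y_i,x_i).
$$
Integrating and summing gives the first bound.

A move in coordinate $i$ and a move in coordinate $j$ span a square. Label its corners $00,10,01,11$, with the first digit for coordinate $i$, and put $s=|F_{00}-F_{10}-F_{01}+F_{11}|/2$. At a corner $v$, let $a(v)$ be $\alpha_i(v)$ times the cost of the $i$-move out of $v$. Define $b(v)$ in the same way for $j$.

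The function drops by at least $s$ along one of the two $i$-edges, so the starting corner $v$ of this drop has $a(v)\ge s$. Likewise some corner $v'$ has $b(v')\ge s$. If $v$ and $v'$ are not opposite, we use $s^2\le a(v)b(v')$. If they are opposite, relabel so that $v=00$ and $v'=11$. Going from $00$ to $10$ by way of $01$ gives
$$
s\le F_{00}-F_{10}\le b(00)+a(01)+b(01),
$$
and hence
$$
s^2\le a(00)b(00)+a(01)b(11)+a(00)b(01).
$$
In both cases the squared mixed difference is at most $4\sum a(v)b(v')$, where the sum runs over the twelve ordered pairs of equal or adjacent corners.

It remains to show that each of these terms, integrated and summed over $i\ne j$, is at most $A^2\kappa^2$. By symmetry of $\nu$, any corner can serve as the base point with law $\mu^{\otimes p}$. Suppose $v'=v$, or $v'$ differs from $v$ in coordinate $i$, and take $v$ as base point. Integrating $b(v')$ over the $j$-move and summing over $j$ gives at most $A\kappa$. Integrating $a(v)$ over the $i$-move and summing over $i$ gives another factor $A\kappa$. If $v'$ differs from $v$ in coordinate $j$, take $v'$ as base point and exchange the roles of $i$ and $j$. ∎

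### 3.2. Haar coefficients of convex functions

Take $\mathcal X=(0,1)$ with Lebesgue measure, and $\rho(s,t)=|s-t|/\delta(s)$. By (3.1), every $f\in\mathcal C_p$ is $1$-certified for any choice of moves. We choose moves that become short near the boundary.

For a dyadic interval $I\subset[0,1)$, let $h_I$ be the normalized Haar function, and put
$$
r(I)=1+\frac{\operatorname{dist}(I,\{0,1\})}{|I|},\qquad d(I)=r(I)\,|I| .
$$
Then $r(I)$ is a positive integer, and $\delta\le d(I)\le1$ on $I$. Set $h_\emptyset=1$ and $r(\emptyset)=0$. The products $h_{\mathbf I}(x)=\prod_ih_{I_i}(x_i)$ form an orthonormal basis. Call coordinate $i$ *active* if $I_i\ne\emptyset$, and write
$$
\omega(\mathbf I)=\sum_ir(I_i)^{1/4}.
$$

The points $2^{-j}$ and $1-2^{-j}$, $j\ge1$, cut $(0,1)$ into consecutive intervals $G_j$, $j\in\mathbb Z$, with $|G_j|\asymp2^{-|j|}$. Let $L_j=G_j\cup G_{j+1}$. Define $\nu$ by the density
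$$
\sum_{I:\,r(I)\ge2}\frac{r(I)^{1/2}}{|I|}\mathbf 1_{I\times I}+\sum_{j}\frac1{|L_j|}\mathbf 1_{L_j\times L_j}.
$$
The moves are the pairs at which this density is positive. Each move satisfies
$$
|s-t|\le3\min\{\delta(s),\delta(t)\}. \tag{3.2}
$$
If $s\in I$ and $r(I)\ge2$, then $|I|\le\delta(s)$ and $r(I)\le2\delta(s)/|I|$. The contribution of $I$ to $\int\rho(s,t)K(s,dt)$ is thus at most $(2|I|/\delta(s))^{1/2}$, and these contributions form a geometric series. Each $s$ lies in two of the $L_j$. Hence $\kappa\le C$.

**Proposition 3.1.** *If $F$ is $A$-certified for these moves, with $A\ge1$, then*
$$
\sum_{\mathbf I}\omega(\mathbf I)^2\langle F,h_{\mathbf I}\rangle^2\le CA^2 .
$$

*Proof.* We first show that every bounded univariate $g$ satisfies
$$
\sum_Ir(I)^{1/2}\langle g,h_I\rangle^2\le C\iint(g(s)-g(t))^2\,d\nu . \tag{3.3}
$$
The terms with $r(I)\ge2$ are controlled by the first part of $\nu$, because
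$$
\langle g,h_I\rangle^2\le\frac1{2|I|}\iint_{I\times I}(g(s)-g(t))^2\,ds\,dt .
$$
The terms with $r(I)=1$ sum to at most $\operatorname{Var}g$. Let $\xi_j$ be independent and uniform on $G_j$, and put $e_j^2=\mathbb E(g(\xi_{j+1})-g(\xi_j))^2$. For $j>0$, the Cauchy–Schwarz inequality gives
$$
\mathbb E(g(\xi_j)-g(\xi_0))^2\le C\sum_{0\le l<j}2^{(j-l)/2}e_l^2,
$$
and a symmetric bound holds for $j<0$. Therefore
$$
\operatorname{Var}g\le\sum_j|G_j|\,\mathbb E(g(\xi_j)-g(\xi_0))^2\le C\sum_l2^{-|l|}e_l^2 .
$$
The second part of $\nu$ controls the last sum, which proves (3.3).

Apply (3.3) in one coordinate, or successively in two, and use Parseval's identity in the others. With $r_i=r(I_i)$, this gives
$$
\sum_{\mathbf I}r_i^{1/2}\langle F,h_{\mathbf I}\rangle^2\le C\mathcal E_i(F),\qquad
\sum_{\mathbf I}(r_ir_j)^{1/2}\langle F,h_{\mathbf I}\rangle^2\le C\mathcal E_{ij}(F).
$$
Since the $r_i$ are integers, $\omega^2\le\sum_ir_i^{1/2}+\sum_{i\ne j}(r_ir_j)^{1/2}$. Lemma 3.1 finishes the proof. ∎

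*Proof of Theorem 1.* The expansion of $f-f_{\le D}$ consists of the terms with more than $D$ active coordinates. All of them have $\omega(\mathbf I)>D$, so Proposition 3.1 applies. ∎

We will also use the following consequence of Bessel's inequality, applied to $F\mathbf 1_E$. If $0\le F\le1$ and every $h_{\mathbf I}$ with $\mathbf I\in\mathcal J$ vanishes outside $E$, then
$$
\sum_{\mathbf I\in\mathcal J}\langle F,h_{\mathbf I}\rangle^2\le|E| . \tag{3.4}
$$

### 3.3. Additive components

Let $f\in\mathcal L_p$, so that $\|w(x)\|_1\le1$. Fix an integer $D\ge2$ and put $J=\lceil\log_2D\rceil$. Let $F$ be the conditional expectation of $f(X)$ given the first $J$ binary digits of each coordinate. Then $|F-f|\le1/D$.

Regard $F$ as a function on $\{0,1\}^{pJ}$, where a move flips one bit at cost one and $\kappa=1$. The subgradient inequality shows that $F$ is $1$-certified: digit $j$ of coordinate $i$ gets weight $2^{-j}\mathbb E[|w_i(X)|\mid\text{digits}]$. Write $F=\sum_A\hat F(A)\chi_A$ in the Walsh basis. Lemma 3.1 gives
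$$
\sum_A|A|^2\hat F(A)^2\le4 . \tag{3.5}
$$

The *influence* of bit $l$ is $\iota_l=\mathbb E|\sum_{A\ni l}\hat F(A)\chi_A|$. It equals the mean of $(F(z)-F(z'))_+$, where $z'$ is $z$ with bit $l$ flipped. Hence $\iota_l\le\mathbb E\alpha_l$ and $\sum_l\iota_l\le1$. The same bound holds for the restriction of $F$ to any subcube.

We use Bonami's inequality in the form
$$
\sum_{|A|\le d}\hat g(A)^2\le3^d\,(\mathbb E|g|^{4/3})^{3/2}, \tag{3.6}
$$
valid for every real function $g$ on a discrete cube (O'Donnell, 2014, Chapter 9). Since $0\le F\le1$, it implies
$$
\sum_{A\ni l,\ |A|\le d}\hat F(A)^2\le3^d\iota_l^{3/2}. \tag{3.7}
$$

The next lemma quantifies the observation of Xu, Chen and Lafferty that convexity prevents a relevant variable from having a vanishing additive component.

**Lemma 3.2.** *If $g\in\mathcal L_m$, then $\mathbb E\operatorname{Var}(g\mid X_{-i})\le Cm\|g_i\|^{2/3}$ for every $i$.*

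*Proof.* Since $g_i$ is $1$-Lipschitz, $\eta=\sup|g_i|$ is at most $\min(1,C\|g_i\|^{2/3})$. Let $u_-,u_0,u_+$ be the sections of $g$ at $x_i=0,\frac12,1$. Put
$$
\phi=u_++u_--2u_0,\qquad \psi=(u_+-u_-)/2 .
$$
Then $0\le\phi\le1$, $\mathbb E\phi\le4\eta$ and $|\mathbb E\psi|\le\eta$. Convexity in $x_i$ gives $|g-u_0|\le|\psi|+\phi/2$. So it suffices to prove $\operatorname{Var}\psi\le Cm\eta$.

Let one other coordinate $z$ vary with the rest fixed, and put $\Phi=\int_0^1\phi\,dz$. Joint convexity gives $u_+(z\pm v)+u_-(z\mp v)\ge2u_0(z)$. Thus
$$
|\psi(z+v)-\psi(z-v)|\le u_0(z+v)+u_0(z-v)-2u_0(z)+\tfrac12\{\phi(z+v)+\phi(z-v)\}.
$$
Because $u_0$ is $1$-Lipschitz, the right side has integral at most $2v^2+\Phi$ over $[v,1-v]$. The moving average of $\psi$ over windows of length $2v$ therefore has total variation at most $v+\Phi/(2v)$. Every value of $\psi$ is within $2v$ of a value of this average.

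Taking $v=\sqrt\Phi/2$, or letting $v\to0$ if $\Phi=0$, shows that $\psi$ oscillates by at most $C\sqrt\Phi$ on the line. The Efron–Stein inequality now gives $\operatorname{Var}\psi\le Cm\,\mathbb E\phi$. ∎

*Proof of Theorem 3.* The $f_i$ are orthogonal, which gives the first claim. Let $D=\lfloor c\log(1/\tau)\rfloor$ for a small $c$. We may assume $D\ge2$.

Following Friedgut (1998), let $T$ be the set of coordinates that have a digit of influence at least $\theta=9^{-D}D^{-4}$. Then $|T|\le1/\theta$. By (3.5) and (3.7), the Walsh terms of $F$ that involve a coordinate outside $T$ have total squared norm at most $4D^{-2}+3^D\theta^{1/2}=5D^{-2}$. So $g=\mathbb E[f\mid X_T]$ satisfies $\|f-g\|\le C/D$.

The function $g$ belongs to $\mathcal L_{|T|}$, and $g_i=f_i$ for $i\in T$. The Efron–Stein inequality and Lemma 3.2 give
$$
\|g-\mathbb E[g\mid X_S]\|^2\le C\theta^{-2}\tau^{2/3}\le C/D^2
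$$
when $c$ is small enough. Thus $f$ is within $C/D$ of a function of $X_S$. ∎

## 4. Estimation Procedures

### 4.1. Bounded convex functions

For an integer $D\ge1$, put $B=\binom{p+D}{p}$ and
$$
\mathcal H_D=\Big\{\mathbf I:\ \omega(\mathbf I)\le D,\ \prod_{i\text{ active}}d(I_i)\ge B^{-10}\Big\}.
$$
The estimator is the empirical Haar series
$$
\hat f=\sum_{\mathbf I\in\mathcal H_D}\Big\{\frac1n\sum_{t=1}^nY^{(t)}h_{\mathbf I}(X^{(t)})\Big\}h_{\mathbf I}. \tag{4.1}
$$
We take the largest $D$ with $B^{19}\le n$, and return zero if there is none.

**Proposition 4.1.** *We have $|\mathcal H_D|\le B^{17}$. If $n\ge B^{19}$, then $\mathbb E\|\hat f-f\|^2\le C/D^2$ for all $f\in\mathcal C_p$.*

*Proof.* An index with $\omega\le D$ has at most $m=\min(p,D)$ active coordinates. Note that $B\ge2^m$ and $B\ge D$.

A dyadic interval is determined by $r(I)$, by $\lfloor\log_2(1/d(I))\rfloor$ and by the nearer endpoint of $[0,1]$. We count these data in turn.

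- The vector with entries $a_i=\lfloor r(I_i)^{1/4}\rfloor$ lies in $\{a\in\mathbb Z_{\ge0}^p:\sum a_i\le D\}$, a set of $B$ points.
- Given $a$, there are at most $\prod_i(a_i+1)^4\le B^4$ choices of the $r(I_i)$. The inequality holds because the lattice box below $a$ lies in the same set.
- The values $\lfloor\log_2(1/d(I_i))\rfloor$ are at most $m$ nonnegative integers with sum at most $10\log_2B$. There are at most $2^mB^{10}\le B^{11}$ choices.
- There are at most $2^m\le B$ choices of endpoints.

Hence $|\mathcal H_D|\le B^{17}$. Each empirical coefficient has variance at most $2/n$, so the total variance is at most $2/D^2$.

By Proposition 3.1, the omitted terms with $\omega>D$ contribute at most $C/D^2$ to the squared bias. The other omitted basis functions vanish outside
$$
E=\Big\{x:\ \prod_{i\in S}\delta(x_i)<B^{-10}\text{ for some }S\text{ with }|S|\le m\Big\}.
$$
There are at most $B$ such sets $S$, and $\mathbb E\delta(X_i)^{-1/2}<3$. Markov's inequality gives $|E|\le B\cdot3^mB^{-5}\le B^{-2}$. By (3.4), these terms contribute at most $D^{-2}$. ∎

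The counting argument also enumerates $\mathcal H_D$ from at most $n$ candidates. So (4.1) is computable in time polynomial in $n$ and $p$.

### 4.2. Lipschitz convex functions

For $\mathcal L_p$, the number of important coefficients does not depend on $p$. The following lemma is proved in Section 7.1.

**Lemma 4.1.** *Let $F:\{0,1\}^N\to[0,1]$, and suppose that the influences of its restriction to any subcube sum to at most one. For every integer $D\ge2$ there is a family $\mathcal A$ of at most $D^{CD}$ sets such that*
$$
\sum_{|A|\le D,\ A\notin\mathcal A}\hat F(A)^2\le C/D^2 .
$$

Given $D$, the procedure splits the sample in half and has two stages.

1. **Screening.** Put $\tau=2^{-D}$. Estimate each $f_i$ by its empirical Haar series at resolution $\tau/8$. Let $\hat S$ consist of the variables whose estimated norm is at least $3\tau/4$. Return zero if $|\hat S|>4\tau^{-2}$.
2. **Thresholding.** On the second half, estimate all Walsh coefficients of degree at most $D$ in the first $J=\lceil\log_2D\rceil$ digits of the variables in $\hat S$. Keep those whose absolute value exceeds $t=C\{D\log(pJ+1)/n\}^{1/2}$. Clip the resulting function to $[0,1]$.

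**Proposition 4.2.** *If $n\ge D^{CD}\log(2p)$, this procedure has risk at most $C/D^2$ on $\mathcal L_p$. Its running time is at most $e^{CD^2}np$.*

*Proof.* Every empirical coefficient has sub-Gaussian error with scale $C/\sqrt n$. The first-stage bias is at most $\tau/8$. By a union bound, with probability at least $1-D^{-2}$ every $f_i$ is estimated within $\tau/4$.

On this event, $\hat S$ contains all variables with $\|f_i\|\ge\tau$ and none with $\|f_i\|<\tau/2$. So $|\hat S|\le4\tau^{-2}$, and Theorem 3 shows that $g=\mathbb E[f\mid X_{\hat S}]$ is within $C/D$ of $f$. The complementary event contributes at most $D^{-2}$ to the risk.

The second stage examines at most $M=(pJ+1)^D$ coefficients. For a coefficient with true value $\beta$, separate the cases in which the estimation error is below or above $t/2$. This bounds the mean squared error after thresholding by $C\min(\beta^2,t^2)+C/(Mn)$. Apply (3.5) and Lemma 4.1 to the discretization of $g$. The risk is then at most $C/D^2+CD^{CD}t^2$, which gives the claim.

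The number of coefficients actually computed in the second stage is at most $(4\tau^{-2}J+1)^D\le e^{CD^2}$. ∎

**Remark 4.1.** Neither analysis uses uniform convergence over the class, and uniform convergence fails. Suppose $n\le e^{cp}$, and put $\ell_t(x)=p^{-1}\sum_i(x_i-\frac12)(X_i^{(t)}-\frac12)$. By Hoeffding's inequality, with high probability $\ell_t(X^{(t)})-\ell_t(X^{(t')})\ge1/24$ for all $t\ne t'$. Any labels $y_t\in[0,1/24]$ are then interpolated by $\max_t\{y_t+\ell_t(x)-\ell_t(X^{(t)})\}_+$, which belongs to $\mathcal L_p$.

## 5. Analysis of the Minimax Risk

Both lower bounds come from one construction, given in Section 7.2.

**Proposition 5.1.** *There is an absolute constant $k_0$ with the following property. Let $k_0\le k\le p$, and consider any randomized algorithm that makes $n$ adaptive, noiseless evaluations of $f$.*

*(a) If $n\le(2\lfloor p/k\rfloor)^{k/4}$, its worst-case expected $L_1$ error on $\mathcal C_p$ is at least $c/k$.*

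*(b) If $n\le Q^{k/4}$ for an integer $Q\ge2$, its worst-case expected $L_1$ error on $\mathcal L_p$ is at least $c/(kQ^2)$.*

Such an algorithm can simulate our regression model. The squares of these quantities are therefore lower bounds on the minimax risk.

*Proof of Theorem 2.* Write
$$
\Lambda(D)=\log\binom{p+D}{p}=\sum_{i\le p}\log(1+D/i)=\sum_{j\le D}\log(1+p/j).
$$
The first sum shows that $\Lambda(D')\le(D'/D)\Lambda(D)$ for $D'\ge D$. Standard binomial estimates give $\Lambda(D)\asymp D\log(1+p/D)$ for $D\le p$, and $\Lambda(D)\asymp p\log(1+D/p)$ for $D\ge p$.

The upper bound in (2.1) is Proposition 4.1 with $D=\lceil C/\epsilon\rceil$. For the lower bound let $k=\lfloor c_1/\epsilon\rfloor$, where $c_1$ is small and $\epsilon_0$ is chosen so that $k\ge k_0$. It suffices to show $\log n^*\ge c\Lambda(k)$. There are three cases.

- If $p\ge k$, apply Proposition 5.1(a).
- If $k_0\le p<k$, apply Proposition 5.1(b) with $p$ in place of $k$ and $Q=2\lfloor\sqrt{k/p}\rfloor$.
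- If $p<k_0$, cut $[0,1]$ into $2n$ equal intervals. On each, independently with probability $1/2$, replace $x_1^2$ by its chord. The resulting function is convex. At least half of the intervals are never queried, so the expected $L_1$ error is at least $cn^{-2}$. Thus $n^*\ge c\epsilon^{-1/2}$, which suffices because $\Lambda(k)\le k_0\log(1+k)$.

For (2.2), let $k=\lceil\log n/\log(ep/\log n)\rceil$. Then $k\le p$ and $\Lambda(k)\asymp\log n$. For integers $D\le p$ and $A\ge2$, the second sum for $\Lambda$ gives
$$
\Lambda(AD)\ge\sum_{a\le A}D\log\Big(1+\frac p{aD}\Big)\ge c\,\Lambda(D)\log A .
$$
Take $A$ to be a large absolute constant. Then (2.1) gives $n<n^*(1/(Ak),\mathcal C_p)$, so $R\ge(Ak)^{-2}$. With $D=\lfloor k/A\rfloor$, the same display gives $19\Lambda(D)\le\log n$, so $R\le C/k^2$ by Proposition 4.1. If $D=0$, this upper bound is trivial.

Finally, the minimax risk is nondecreasing in $p$, since irrelevant coordinates can be simulated. The consistency criterion follows. ∎

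*Proof of Theorem 4.* The upper bounds follow from Proposition 4.2, with $D=\lceil C/\epsilon\rceil$ or $D=\lfloor c\log n/\log\log n\rfloor$.

Proposition 5.1(b) with $Q=2$ and $k=\lfloor c/\epsilon\rfloor$ gives $n^*\ge e^{c/\epsilon}$. With $Q=100$ and $k=\lfloor\log n\rfloor$ it gives $R\ge c/\log^2n$ for large $n$. Bounded values of $n$ are absorbed in the constants.

The functions $x\mapsto x_i$ belong to $\mathcal L_p$. They have pairwise squared distance $1/6$ and Kullback–Leibler divergence $n/12$. Fano's inequality gives $n^*\ge c\log p$. ∎

**Remark 5.1.** Suppose interactions of order $D$ achieved error $\epsilon\le\epsilon_0/3$ on $\mathcal C_p$ for all $p$. By (7.3) below, a Haar space of dimension $p^{CD}$ would achieve error $2\epsilon$ for large $p$. Letting $p\to\infty$ in (2.1) forces $D\ge c/\epsilon$. Thus Theorem 1 is sharp.

## 6. Discussion

On the logarithmic scale of (2.1), bounded convex functions on the cube are as hard to estimate as polynomials of degree $1/\epsilon$. Under a Lipschitz condition, the additive components also identify a small set of variables that nearly determines the function. All errors are measured relative to the range of $f$, and the optimal rates are logarithmic. Structural assumptions such as exact sparsity remain necessary for polynomial rates.

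Three questions are left open. Theorem 4 has a gap of a factor $\log(1/\epsilon)$ in the exponent. For $p<\log n$, Theorem 2 determines the sample size only up to a constant power. Finally, we do not know the weakest condition on dependence under which Theorem 5 holds.

## 7. Supplement: Proofs of Technical Results

### 7.1. Proof of Lemma 4.1

Let $M$ be the power of two in $[D,2D)$, and put $\theta=D^{-4}$.

**Step 1: A balanced partition.** Assign the bits independently and uniformly to $M$ blocks. A set of size at most $D$ has $r$ or more elements in some block with probability at most $M/r!$. This is at most $D^{-2}$ for $r=\lceil C\log D\rceil$. Call a set *balanced* if it has fewer than $r$ elements in every block. Fix a partition for which the unbalanced sets of size at most $D$ carry squared coefficients summing to at most $D^{-2}$.

Place the blocks at the leaves of a complete binary tree, and identify each node $G$ with the union of the blocks below it. For an assignment $z$ of the bits outside $G$ and a set $A\subset G$, let $F_G(A,z)$ be the Walsh coefficient of the restricted function.

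We construct weights $q_G(A,z)\ge0$ with $\sum_Aq_G(A,z)\le1$, and thresholds $t_G(A)>0$. Our aim is to control
$$
\eta_G^2=\mathbb E_z\sum_{A\subset G}F_G(A,z)^2\,\mathbf 1\{q_G(A,z)<t_G(A)\}.
$$

**Step 2: Leaves.** Let $\iota_l(z)$ be the influences of the restricted function, and set
$$
q_G(A,z)=e^{-1}\prod_{l\in A}\iota_l(z),\qquad t_G(A)=e^{-1}\big(\theta^29^{-|A|}\big)^{|A|}.
$$
The weights sum to $e^{-1}\prod_l(1+\iota_l)\le1$. If $q_G<t_G$, then some $l\in A$ has $\iota_l<\theta^29^{-|A|}$. For fixed $l$, apply (3.7) with $d$ the largest size of such a set $A$. These sets contribute at most $\theta\iota_l$. Summing over $l$ gives $\eta_G\le\sqrt\theta$.

**Step 3: Internal nodes.** Let $G$ have children $G_1,G_2$, and write $A_1=A\cap G_1$ and $A_2=A\cap G_2$. Let $\bar q_1(A_1,z)$ be the average of $q_{G_1}(A_1,(y,z))$ over $y\in\{0,1\}^{G_2}$, and define $\bar q_2$ symmetrically. Set
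$$
q_G(A,z)=\bar q_1(A_1,z)\,\bar q_2(A_2,z),\qquad t_G(A)=\theta^49^{-|A|}\,t_{G_1}(A_1)\,t_{G_2}(A_2).
$$
The weights again sum to at most one. If $q_G<t_G$, then either
$$
\bar q_1(A_1,z)/t_{G_1}(A_1)<\theta^29^{-|A_2|} \tag{7.1}
$$
or the same inequality holds with the children exchanged.

Fix $A_1$ and $z$. The function $g(y)=F_{G_1}(A_1,(y,z))$ has Walsh coefficients $F_G(A_1\cup A_2,z)$. Let $E$ be the set of $y$ with $q_{G_1}(A_1,(y,z))\ge t_{G_1}(A_1)$. By Markov's inequality, its measure $\pi$ is at most the left side of (7.1).

By (3.6) and Hölder's inequality, the part of $g\mathbf 1_E$ of degree at most $d$ has squared norm at most $3^d\pi^{1/2}\|g\|^2$. The projection of $g$ onto the sets $A_2$ satisfying (7.1) therefore has norm at most
$$
\|g\mathbf 1_{E^c}\|+\sqrt\theta\,\|g\| .
$$
Take the $L_2$ norm of this bound over $A_1$ and $z$. Since $\|F\|\le1$, the result is at most $\eta_{G_1}+\sqrt\theta$. Adding the symmetric case gives
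$$
\eta_G\le\eta_{G_1}+\eta_{G_2}+2\sqrt\theta .
$$

**Step 4: The root.** At the root, $\eta\le3M\sqrt\theta\le6/D$. For a balanced set with $|A|\le D$, the threshold is at least
$$
e^{-M}\,\theta^{4M+2D}\,9^{-D\log_2M-rD}\ge D^{-CD}.
$$
Let $\mathcal A$ consist of the sets whose root weight is at least $D^{-CD}$. There are at most $D^{CD}$ of them. The other sets of size at most $D$ contribute at most $\eta^2+D^{-2}$. ∎

### 7.2. Proof of Proposition 5.1

**Step 1: Affine functions on one block.** We use $k$ disjoint blocks of coordinates. On each block we choose affine functions $a_1,\dots,a_Q\le1$, with maximum $a_*$, such that the maximizing index is almost surely unique and uniformly distributed, and
$$
\mathbb E(1-a_*)\le\tfrac14,\qquad \mathbb E\sum_{j=1}^Qe^{-\lambda(a_*-a_j)}\le1.01 . \tag{7.2}
$$

For part (a), a block has $m=\lfloor p/k\rfloor$ coordinates. We take $Q=2m$ and $\lambda=600$, and the functions are $1-mx_i/2$ and $1-m(1-x_i)/2$. The variable $T=\max_i|2X_i-1|$ has density $mt^{m-1}$, and $1-a_*=m(1-T)/4$. This gives the first inequality in (7.2).

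Given $T$ and the coordinate attaining it, the other coordinates are uniform on the centered interval of length $T$. Each of their $2(m-1)$ functions contributes at most $2/(\lambda mT)$ to the conditional expectation of the sum. Since $\mathbb ET^{-1}=m/(m-1)$ for $m\ge2$, together they contribute at most $4/\lambda$. The function opposite to the maximizer contributes $\mathbb Ee^{-\lambda mT/2}\le2/\lambda$. The total is at most $1+6/\lambda$, as required.

For part (b), a block is a single coordinate and $\lambda=2400Q^2$. With $z_j=(j-\frac12)/Q$, take
$$
a_j(x)=\tfrac78+\tfrac18\{x^2-(x-z_j)^2\}.
$$
The first inequality in (7.2) is immediate. If $x=z_j+s/Q$ with $|s|\le1/2$, then $a_*=a_j$ and $\lambda(a_j-a_{j+l})=300\,l(l-2s)$. The expected sum is at most
$$
1+2\sum_{l\ge1}\frac{e^{-300l(l-1)}}{600\,l}\le1.01 .
$$

**Step 2: Words and their ranks.** For a word $\mathbf j\in\{1,\dots,Q\}^k$ and a set $\mathcal W$ of words, define
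$$
\ell_{\mathbf j}(x)=\frac1k\sum_{l=1}^ka_{j_l}(x_{\text{block }l}),\qquad f_{\mathcal W}=\max\Big\{0,\ \max_{\mathbf j\in\mathcal W}\ell_{\mathbf j}\Big\}.
$$
Then $f_{\mathcal W}\in\mathcal C_p$, and in part (b) also $f_{\mathcal W}\in\mathcal L_p$. At each $x$, rank all words by decreasing $\ell_{\mathbf j}(x)$, breaking ties by a fixed rule. Let $v_x(r)\in[0,1]$ be the positive part of the $r$th value. Put $U=\lfloor k/16\rfloor$ and $\eta=1/(100\lambda)$.

By (7.2), $v_X(1)\ge1/2$ with probability at least $1/2$. By (7.2) and the independence of the blocks, the expected number of words within $\eta$ of the top value is at most
$$
e^{\lambda k\eta}(1.01)^k\le e^{0.02k}.
$$
For large $k$ this is at most $2^U/4$. So with probability at least $1/4$, both $v_X(1)\ge1/2$ and fewer than $2^U$ words are within $\eta$ of the top. It follows that
$$
\mathbb E\{v_X(1)-v_X(2^U)\}\ge\eta/4 .
$$
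By telescoping, there is $u\in\{0,\dots,U-1\}$ such that $\Delta(x)=v_x(2^u)-v_x(2^{u+1})$ has mean at least $\eta/(4U)$. Fix this $u$.

For almost every $x$, a word that differs from the top word in $h$ positions has rank at least $2^h$, because correcting any of those positions increases its value. The top word at $X$ is uniformly distributed. Hence any fixed word has rank at most $2^U$ with probability at most
$$
\binom kU Q^{-(k-U)}\le(16e)^{k/16}Q^{-15k/16}\le2^{-U}Q^{-k/2}.
$$

**Step 3: The prior.** Include each word in $\mathcal W$ independently with probability $\pi=2^{-u-1}$. When the algorithm queries $x$, reveal the membership of the words in their order at $x$, stopping at the first member of $\mathcal W$ or when the list ends. This information determines $f_{\mathcal W}(x)$.

Given everything revealed, the remaining memberships are still independent with probability $\pi$. Each query reveals at most $1/\pi\le2^U$ new words in expectation.

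Call $x$ *untouched* if none of its first $2^U$ words has been revealed after all $n$ queries. By Step 2, an independent point $X$ is touched with probability at most $nQ^{-k/2}\le Q^{-k/4}$. At an untouched point, the posterior probabilities satisfy
$$
\mathbb P\{f(x)\ge v_x(2^u)\}\ge1-(1-\pi)^{2^u}\ge\tfrac14,\qquad
\mathbb P\{f(x)\le v_x(2^{u+1})\}\ge(1-\pi)^{2^{u+1}}\ge\tfrac14 .
$$
Every estimate of $f(x)$ then has posterior mean absolute error at least $\Delta(x)/4$. Since $\Delta\le1$, the Bayes $L_1$ error is at least
$$
\frac14\Big(\frac{\eta}{4U}-Q^{-k/4}\Big).
$$
In both constructions $\eta\ge cQ^{-2}$. So for $k\ge k_0$ the last expression is at least $c/(\lambda k)$, uniformly in $Q\ge2$. Substituting the two values of $\lambda$ proves (a) and (b). ∎

### 7.3. Proof of Theorem 5

Let $\tilde Z$ be $Z$ with each coordinate rounded to the nearest multiple of $p^{-12}$, and put $s=\lfloor\log n/(32\log p)\rfloor$. Let $\mathcal V$ be the span of all functions of at most $s$ coordinates of $\tilde Z$, each multiplied by $\mathbf 1\{\|Z\|_\infty\le p\}$. This space is spanned by at most $p^{16s}\le\sqrt n$ indicator functions. The estimator is least squares over $\mathcal V$, truncated to $[-1,1]$.

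Theorem 11.3 of Györfi et al. (2002) applies to any design when $|f|\le1$ and the noise variance is at most one. It states that
$$
\mathbb E\|\hat f-f\|^2\le C\,\frac{(1+\log n)\dim\mathcal V}{n}+8\inf_{g\in\mathcal V}\|g-f\|^2 .
$$
Put $D=\lfloor s/(q+1)\rfloor$, so that $D\le p$. If $D=0$, the theorem is trivial. Otherwise it suffices to bound the infimum by $C/D^2$. From here on, constants may depend on $b,q,\gamma$.

**Step 1: Independent coordinates.** Let $H_i$ be the distribution function of $V_i$, and put $U_i=H_i(V_i)$. Then $U$ is uniform on the cube, and $f(X)=F(U)$ for a function $F$. We show that $F$ is $C$-certified for the moves of Section 3.2.

Suppose $u'$ is obtained from $u$ by moves, and let $v,z,x$ and $v',z',x'$ be the corresponding values of $V,Z,X$. By A1, the map $u_j\mapsto\operatorname{logit}v_j$ has derivative at most $2b^2/\delta(u_j)$. With (3.2), this gives
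$$
|\operatorname{logit}v_j-\operatorname{logit}v_j'|\le C\rho(u_j,u_j')\le C .
$$
Let $\Gamma=(\gamma_{ij})$ and $N=\sum_{l\ge0}\Gamma^l$. The row sums of $N$ are at most $1/(1-\gamma)$. By A3,
$$
|z_i-z_i'|\le C\sum_jN_{ij}\,\rho(u_j,u_j')\le C .
$$
Moreover $\rho(x_i,x_i')\le e^{|z_i-z_i'|}-1\le C|z_i-z_i'|$. So if $\alpha_i$ are the weights for $f$, the weights $C\sum_i\alpha_iN_{ij}$ certify $F$.

**Step 2: Finite resolution.** Choose $J$ with $p^8\le2^J<2p^8$. If $|I_i|\le2^{-J}$, then either $r(I_i)\ge2^{J/2}$ or $d(I_i)\le2^{-J/2}$. Use Proposition 3.1 in the first case and (3.4) in the second. This gives
$$
\sum_{\mathbf I:\ |I_i|\le2^{-J}\text{ for some active }i}\langle F,h_{\mathbf I}\rangle^2\le C2^{-J/4}+2p2^{-J/2}\le Cp^{-2}. \tag{7.3}
$$
Let $g$ be the Haar projection of $F$ onto the indices with at most $D$ active coordinates, all of whose intervals are longer than $2^{-J}$. By Proposition 3.1 and (7.3), $\mathbb E(F(U)-g(U))^2\le C/D^2$. Also $\mathbb Eg(U)^2\le1$, and $g$ is constant on dyadic cubes of side $2^{-J}$.

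**Step 3: Rounding.** Put
$$
\tilde U_i=H_i\big(\operatorname{logit}^{-1}\{\tilde Z_i-m_i(\tilde Z)\}\big).
$$
By A2, $\tilde U_i$ depends on at most $q+1$ coordinates of $\tilde Z$. Hence $g(\tilde U)\mathbf 1\{\|Z\|_\infty\le p\}$ belongs to $\mathcal V$.

By A1 and A3, $|\tilde U_i-U_i|\le\zeta2^{-J}$ with $\zeta=Cp^{-4}$. For any dyadic cube $E$ of side $2^{-J}$, it follows that
$$
\mathbb P(U\in E,\ \tilde U\notin E)\le2p\zeta|E|,\qquad
\mathbb P(\tilde U\in E,\ U\notin E)\le\{(1+2\zeta)^p-1\}|E| .
$$
Multiply by the value of $g^2$ on $E$ and sum over the cubes. This gives $\mathbb E(g(U)-g(\tilde U))^2\le Cp^{-3}$.

Finally, $\|Z\|_\infty\le(b+\max_i|\operatorname{logit}V_i|)/(1-\gamma)$, and the variables $\operatorname{logit}V_i$ have exponential tails. So $\mathbb P(\|Z\|_\infty>p)\le Cp^{-2}$. On that event the approximant is zero and $f\le1$. The total squared approximation error is therefore at most $C/D^2$. ∎
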